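\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BIGO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sP}{\sqrt{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\title{On the resolution power of Cartesian grids\\ for waves in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic wave can be recovered from a uniform grid, and advanced in time, with two points per wavelength. On a bounded domain, high-order methods on such grids, Fourier extensions among them, trade resolution against stability at the boundary. We show that this trade can be avoided for waves that satisfy Dirichlet or Neumann conditions. On every $C^1$ domain and every curvilinear Lipschitz polyhedron, in any dimension $d\ge2$, sums of Laplace eigenfunctions are stably determined by their values at the Cartesian grid points inside the domain, at any fixed number of points per wavelength greater than $2$. The grid need not fit the boundary. The number $2$ is sharp. For Neumann conditions, no number of points per wavelength works for all Lipschitz domains.

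We deduce the existence of an explicit, stable difference scheme for the wave equation on the same points. Its time step equals the grid spacing, and a step costs $\BIGO(N\log N)$ operations for $N$ points. Its error is smaller than any prescribed power of the spacing over polynomially long times, through all reflections and corner diffractions. The weights depend only on the geometry within polylogarithmically many cells.
\end{abstract}

\section{Introduction}\label{s:intro}

The cost of computing a wave is governed by the number of points needed per wavelength. For periodic problems Fourier methods need two, which is the Nyquist limit. They also use a uniform grid, are stable, allow a time step proportional to the spacing $h$, and have no spatial dispersion error. Much work on spectral methods aims to keep these properties when a boundary is present.

A Fourier extension represents a function on $[-1,1]$ by a Fourier series of period $2T>2$. Adcock and Huybrechs \cite{AH} showed that it resolves oscillations with $2T\sin\frac{\pi}{2T}$ degrees of freedom per wavelength, a figure that tends to $2$ as $T\to1$. Their construction samples at nodes that cluster at the endpoints. They noted that such nodes are usually unavailable in the main application, the solution of PDEs in complex geometries. They therefore asked how rapid convergence, stability and good resolution can be obtained together from equispaced values.

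For general functions there is an obstruction. No stable method on equispaced points converges geometrically for all functions analytic in a fixed neighbourhood of an interval \cite{PTK}. Regularized extensions reach a finite accuracy stably, but at the price of oversampling \cite{AHM,AR,AS}. In this paper we answer the question for solutions of the PDE itself, where it turns out that the obstruction is absent.

\subsection{Waves on a Cartesian grid}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $P=-\Delta$ with either Dirichlet or Neumann conditions, defined by its quadratic form. We write $E_k$ for the span of the eigenfunctions with eigenvalue at most $k^2$, and $\Pi_k$ for the orthogonal projection onto it. The space $E_k$ consists of the waves in $\Omega$ of wavelength at least $2\pi/k$. It is invariant under the wave, heat and Schr\"odinger equations.

We lay a grid $h\Z^d+b$ over $\Omega$, with an arbitrary shift $b$, and discard the points outside $\Omega$. No points are moved or added. Let $X_h$ be the set that remains, $N$ its cardinality, and
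\[
 S_hu=h^{d/2}\,(u(x))_{x\in X_h}.
\]
If $kh=\sigma$, the grid has $2\pi/\sigma$ points per wavelength. For a box aligned with the grid, $E_k$ consists of sine or cosine series, that is, of Fourier extensions obtained by reflection. For other domains there is generally no reflection that preserves the grid, and at most corners the elements of $E_k$ are singular.

\subsection{Key results}

Our main result, Theorem \ref{t:sampling}, is a Nyquist theorem for bounded domains. Suppose that $\Omega$ is a $C^1$ domain or a curvilinear Lipschitz polyhedron. Then for every $\sigma<\pi$ and all small $h$,
\begin{equation}\label{E:MZ}
 c\,\|u\|_{L^2(\Omega)}\le\|S_hu\|_{\ell^2}\le C\,\|u\|_{L^2(\Omega)},\qquad u\in E_{\sigma/h},
\end{equation}
with $c,C>0$ independent of $h$ and $b$. The theorem applies to more general point sets: any set that samples band-limited functions in $\R^d$ still does so, for every smaller band, after restriction to $\Omega$.

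Theorem \ref{t:sharp} shows that \eqref{E:MZ} fails for $\sigma>\pi$. Thus the resolution constant is exactly $2$. It also shows that for every $\sigma>0$ there is a Lipschitz domain on which \eqref{E:MZ} fails for Neumann conditions.

From \eqref{E:MZ} we construct symmetric matrices $A$ and $W$ on $X_h$, with $W$ uniformly well conditioned, such that
\[
 0\le A\le(\pi/h)^2,\qquad A\,WS_hu=WS_h\,Pu,\quad u\in E_{\sigma/h}.
\]
So $W^{-1}AW$ is a discrete Laplacian that is exact on every resolved wave. It has no spurious eigenvalues in the resolved range and no large eigenvalues due to cut cells. Up to an error $\epsilon$, both matrices have stencils of radius polylogarithmic in $1/\epsilon$, and they are convolutions away from the boundary (Theorem \ref{t:scheme}). This gives the explicit scheme for the wave equation in Theorem \ref{t:wave}.

The results have three limitations. The constant $c$ comes from a compactness argument and is not explicit. The boundary conditions are homogeneous. Finally, the weights near the boundary are built from wave kernels on small patches. For polygons these kernels are known in closed form, but in general they must be precomputed.

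\subsection{Relation to previous work}

Fourier continuation solvers \cite{BL,AB} use Cartesian grids, have very small dispersion errors and run at FFT speed. Their order is fixed and is kept moderate for stability. Embedded boundary difference methods \cite{KP,AP} and cut finite elements \cite{SK} also have fixed order. For the Helmholtz equation, the $hp$-FEM on fitted meshes is free of pollution when $kh/p$ is below an unspecified constant and $p\gtrsim\log k$; see \cite{MS} and, for Gevrey boundaries, \cite{GMS}. We know of no earlier scheme on an unfitted grid that is proved to be stable and accurate to every order at all rates above the Nyquist limit.

Sampling inequalities for eigenfunction expansions are known for sufficiently dense points, with unspecified density \cite{Pes,FM}. Necessary density conditions in the spirit of Landau \cite{Lan} were obtained on closed manifolds in \cite{OP} and for elliptic operators on $\R^d$ in \cite{GK}. What is new in \eqref{E:MZ} is the sharp sufficient condition in the presence of boundaries and corners.

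Several of our tools are borrowed. The reduction of sampling to uniqueness for a limit problem is Beurling's \cite{Beu}. We use the functional calculus based on finite propagation speed \cite{CGT,Sik} and the harmonic lifting of eigenfunction sums \cite{JL}. Exponentially accurate recovery from local samples in free space is classical; see \cite{HZ} for recent work. We localize inverses by polynomial approximation as in \cite{DMS}, and weights adapted to the operator on small patches are familiar from numerical homogenization \cite{MP}. The time recurrence is that of \cite{AGH}. The step that gives the sharp constant is a uniqueness result on cones, Lemma \ref{l:cone}.

In \S\ref{s:prelim} we describe the domains and collect local estimates. We prove the sampling theorem and its sharpness in \S\ref{s:resolution}, and construct the scheme in \S\ref{s:scheme}.

\section{Band-limited functions on bounded domains}\label{s:prelim}

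\subsection{Domains and point sets}

By a Lipschitz domain we mean one that lies locally above a Lipschitz graph. Let $z_j\in\partial\Omega$ and $h_j\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of the sets $(\Omega-z_j)/h_j$ converges to the region above an entire Lipschitz graph, in the sense that the graph functions converge locally uniformly. We call such a limit a \emph{blow-up} of $\Omega$.

\begin{definition}
A bounded Lipschitz domain is \emph{admissible} if each of its blow-ups is a translate of a cone, that is, of a set invariant under $x\mapsto tx$ for all $t>0$.
\end{definition}

A \emph{curvilinear polyhedron} is a domain that near each boundary point is the image of a polyhedron under a $C^1$ diffeomorphism. This includes all $C^1$ domains.

\begin{lemma}
Every curvilinear Lipschitz polyhedron is admissible.
\end{lemma}
\begin{proof}
Let $z_j\to z$. A $C^1$ diffeomorphism acts on blow-ups through its derivative at $z$, so it suffices to consider a polyhedron. Let $H_1,\dots,H_m$ be the hyperplanes containing its faces. After passing to a subsequence, each ratio $\dist(z_j,H_i)/h_j$ is bounded or tends to infinity. The hyperplanes with bounded ratio all contain $z$, and their intersection contains points $z_j'$ with $|z_j-z_j'|=\BIGO(h_j)$. No other hyperplane meets $B(z_j',R_jh_j)$, for some $R_j\to\infty$. In this ball the polyhedron is therefore a cone with vertex $z_j'$, and only finitely many such cones can occur.
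\end{proof}

Next, let $X\subset\R^d$ be a set whose points are uniformly separated. We say that $X$ \emph{samples the band $\tau$} if
\begin{equation}\label{E:free}
 \|g\|_{L^2(\R^d)}^2\le C_X\sum_{x\in X}|g(x)|^2\quad\text{whenever }\operatorname{supp}\hat g\subset\{|\xi|\le\tau\}.
\end{equation}
The set $\Z^d$ samples the band $\pi$. From now on $X$ is any set satisfying \eqref{E:free}, $X_h=(hX+b)\cap\Omega$, and $0<\sigma<\tau$.

In lemmas and proofs we measure lengths in units of $h$. Thus $\Omega$ becomes a domain $D=(\Omega-z)/h$, the set $X$ is replaced by a translate, and $Su=(u(x))_{x\in X\cap D}$. The symbols $P$ and $E_\sigma$ then refer to $D$. Constants are independent of $z$, $b$ and small $h$. Theorems are stated in the original units. Unmarked norms are those of $L^2$ and $\ell^2$.

\subsection{Local estimates}

We use two standard facts, both valid for Dirichlet and for Neumann conditions.

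\begin{enumerate}
\item[(F1)] \emph{Finite propagation speed} \cite{CGT,Sik}. The restriction of $\cos(t\sP)u$ to $B(x,r)$ depends only on $u$ and $D$ within $B(x,r+|t|)$. For even Schwartz functions $f$,
\begin{equation}\label{E:calculus}
 f(\sP)=\frac1{2\pi}\int_\R\hat f(t)\cos(t\sP)\dd t .
\end{equation}
So if $\operatorname{supp}\hat f\subset[-r,r]$, then $f(\sP)$ acts over distances at most $r$.
\item[(F2)] \emph{Local boundedness.} If $V$ is harmonic in $D\times\R$ and satisfies the boundary condition weakly, then
\[
 |V(p)|^2\le C\rho^{-d-1}\int_{B(p,\rho)\cap(D\times\R)}|V|^2,\qquad p\in D\times\R,\quad 0<\rho\le1 .
\]
This is the De Giorgi--Moser estimate \cite[Thm.~8.17]{GT}, applied after flattening the boundary and reflecting.
\end{enumerate}
We apply (F2) to the \emph{harmonic lift} $V(x,s)=\cosh(s\sP)u(x)$ of a finite sum of eigenfunctions $u$.

\begin{lemma}\label{l:upper}
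If $\Lambda\ge1$ and $u\in E_\Lambda$, then $\|Su\|\le C\Lambda^{d/2}\|u\|$. Moreover, $\|Su\|\le C\|(1+P)^{d/2}u\|$ whenever the right-hand side is finite.
\end{lemma}
\begin{proof}
Use (F2) with $\rho=1/\Lambda$ at the points $(x,0)$, $x\in X\cap D$. The balls have bounded overlap, and $\|V(\cdot,s)\|\le e\|u\|$ for $|s|\le1/\Lambda$. This gives the first bound. The second follows by splitting the spectrum of $\sP$ dyadically.
\end{proof}

Let $\langle x\rangle=(1+|x|^2)^{1/2}$, $w(x)=\langle x\rangle^{-d-1}$ and $\|u\|_w^2=\int_D|u|^2w$.

\begin{lemma}\label{l:weight}
If $f$ is even, smooth and supported in $[-\tau,\tau]$, then
\begin{equation}\label{E:mult}
 \|f(\sP)u\|_w\le C\|f\|_{C^{d+3}}\|u\|_w .
\end{equation}
If $u\in E_\sigma$ has harmonic lift $V$, then
\begin{equation}\label{E:lift}
 \|V(\cdot,s)\|_w\le Ce^{\tau|s|}\|u\|_w,\qquad |u(x)|\le C\langle x\rangle^{(d+1)/2}\|u\|_w .
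\end{equation}
\end{lemma}
\begin{proof}
Tile $\R^d$ by cubes $I$ of side $\langle t\rangle$. By (F1), $\|\cos(t\sP)u\|_{L^2(I)}\le\|u\|_{L^2(3I)}$. Also $\sup_Iw\le C\langle t\rangle^{d+1}\inf_{3I}w$. Hence
\[
 \|\cos(t\sP)u\|_w\le C\langle t\rangle^{(d+1)/2}\|u\|_w ,
\]
and \eqref{E:mult} follows from \eqref{E:calculus}. Now take $f(\lambda)=\chi(\lambda)\cosh s\lambda$, where $\chi$ is an even cutoff equal to $1$ on $[0,\sigma]$ and supported in $(-\tau,\tau)$. This gives the first bound in \eqref{E:lift}, and (F2) gives the second.
\end{proof}

\section{Resolution power of uniform grids}\label{s:resolution}

The proof of \eqref{E:MZ} has two main steps. We first show that a wave which vanishes on the grid decays exponentially with the distance from the boundary. We then show that on a cone there is no such wave.

\subsection{Decay away from the boundary}

\begin{lemma}\label{l:interior}
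Let $u\in E_\sigma$ and $B(x_0,r)\subset D$. Then
\[
 |u(x_0)|\le C\Big(\sum_{x\in X\cap B(x_0,r)}|u(x)|^2\Big)^{1/2}+Ce^{-cr}\,\Xi,
 \qquad \Xi=(\langle x_0\rangle+r)^{(d+1)/2}\|u\|_w .
\]
\end{lemma}
\begin{proof}
By \eqref{E:lift} we may assume that $r$ is large. Put $\delta=(\tau-\sigma)/4$, $m=\lfloor\delta r/32\rfloor$ and $\sinc t=(\sin t)/t$. Let $\kappa(\lambda)$ be the multiple of $\sinc^{2m}(4\lambda/\delta)$ with integral $1$. Its Fourier transform is supported in $[-r/4,r/4]$, and
\[
 \kappa(\lambda)\le C\sqrt m\,\big(\delta/(4|\lambda|)\big)^{2m}.
\]
Let $f$ be the convolution of $\kappa$ with the indicator function of $[-\sigma-2\delta,\sigma+2\delta]$. Then $0\le f\le1$ and
\begin{equation}\label{E:filter}
 |1-f(\lambda)|\le Ce^{-m}\ \ (|\lambda|\le\sigma+\delta),\qquad
 |f(\lambda)|\le Ce^{-m}\langle\lambda\rangle^{-d}\ \ (|\lambda|\ge\sigma+3\delta).
\end{equation}
Bernstein's inequality gives $|f^{(n)}|\le r^n$.

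Let $\chi$ be a fixed even cutoff equal to $1$ on $[0,\sigma]$ and supported in $|\lambda|\le\sigma+\delta$. Interpolating between the $C^0$ and $C^{2d+6}$ norms, we get $\|(1-f)\chi\|_{C^{d+3}}\le Ce^{-cr}$. The function $u-f(\sP)u=((1-f)\chi)(\sP)u$ belongs to $E_\sigma$. By Lemma \ref{l:weight} it is bounded by $Ce^{-cr}\Xi$ on $B(x_0,r)$.

Let $v$ equal $u$ on $B(x_0,r)$ and zero elsewhere in $\R^d$, so that $\|v\|\le C\Xi$. By (F1), on $B(x_0,r/2)$ the function $f(\sP)u$ coincides with the function whose Fourier transform is $f(|\xi|)\hat v(\xi)$. Define $g$ by restricting this transform to $|\xi|\le\sigma+3\delta$. By \eqref{E:filter} and the Cauchy--Schwarz inequality,
\begin{equation}\label{E:ug}
 \|g\|\le C\Xi,\qquad |u-g|\le Ce^{-cr}\Xi\quad\text{on }B(x_0,r/2).
\end{equation}

Finally, let $n=\lfloor\delta r/(6d)\rfloor$ and
\[
 \varpi(x)=\prod_{i=1}^d\sinc^n\!\Big(\frac{\delta\,(x-x_0)_i}{n\sqrt d}\Big).
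\]
This function has spectrum in $|\xi|\le\delta$. It satisfies $\varpi(x_0)=1$, $|\varpi|\le1$, and $|\varpi|\le3^{-n}$ outside $B(x_0,r/2)$. Thus \eqref{E:free} applies to $\varpi g$, and
\[
 |g(x_0)|^2\le C\|\varpi g\|^2\le C\sum_{x\in X\cap B(x_0,r/2)}|g(x)|^2+C\,9^{-n}\sum_{x\in X}|g(x)|^2 .
\]
The last sum is at most $C\|g\|^2$, because $g$ is band-limited and $X$ is separated. The first sum has $\BIGO(r^d)$ terms, so \eqref{E:ug} completes the proof.
\end{proof}

\subsection{A uniqueness result on cones}

A bounded band-limited function on the real line cannot decay exponentially in one direction. A ray in a cone is only half a line, so this fact does not apply directly. We supply the missing half by continuing the dilation parameter through the upper half-plane. On the negative axis the continuation turns out to act unitarily in the angular variable.

\begin{lemma}\label{l:cone}
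Let $\cC$ be either $\R^d$ or a cone with vertex $0$ lying above a Lipschitz graph. Let $V(x,s)$ be harmonic in $\cC\times\R$, even in $s$, and bounded and of finite energy on bounded sets. Suppose that $V$ satisfies the boundary condition weakly and that
\begin{equation}\label{E:growth}
 \int_{\cC}|V(x,s)|^2w(x)\dd x\le Ce^{2\tau|s|},\qquad s\in\R .
\end{equation}
If $\theta\in\cC$ is a unit vector and $|V(r\theta,0)|\le Ce^{-cr}$ for all $r>0$ and some $c>0$, then $V(r\theta,0)=0$ for all $r>0$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the intersection of $\cC$ with the unit sphere. Let $\{\phi_m\}$ be an orthonormal basis of eigenfunctions of the spherical Laplacian on $\Sigma$, with the given boundary condition. Write the eigenvalues as $\gamma_m(\gamma_m+d-2)$ with $\gamma_m\ge0$. With $\rho=|(x,s)|$ and $C_n^{(\nu)}$ the Gegenbauer polynomials, put
\[
 H_{m,n}(x,s)=|x|^{\gamma_m}\phi_m(x/|x|)\;\rho^nC_n^{(\gamma_m+(d-1)/2)}(s/\rho),\qquad n\ge0 .
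\]
These functions are homogeneous of degree $\gamma_m+n$ and have locally finite energy. By separation of variables they are harmonic and satisfy the boundary condition away from the axis $x=0$. The axis has codimension $d\ge2$ and is therefore removable.

The Gegenbauer polynomials are complete, so the restrictions of the $H_{m,n}$ to $\rho=1$ form an orthogonal basis of eigenfunctions on the cross-section of $\cC\times\R$. We normalize them. The coefficient of $V$ with respect to one of these eigenfunctions satisfies an Euler equation in $\rho$. It is bounded as $\rho\to0$, so it is a multiple of $\rho^{\gamma_m+n}$. Hence
\[
 V=\sum_{m}\sum_{n\text{ even}}c_{m,n}H_{m,n},
\]
where odd $n$ are absent because $V$ is even in $s$. The sum is orthogonal on every sphere centred at the origin.

For $\operatorname{Im}z\ge0$, with $0\le\arg z\le\pi$, define
\[
 V_z=\sum_m\sum_{n\text{ even}}c_{m,n}z^{\gamma_m+n}H_{m,n},\qquad F(z)=V_z(\theta,0).
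\]
By orthogonality, $V_z$ has the same $L^2$ norm on $\{\rho<2\}$ as $V(|z|\,\cdot)$. By \eqref{E:growth} and local boundedness, this norm is at most $Ce^{C|z|}$. The series converges in this norm, uniformly for bounded $z$, and its terms are harmonic near $(\theta,0)$. It follows that $F$ is holomorphic in the upper half-plane, continuous up to the real axis, and satisfies $|F(z)|\le Ce^{C|z|}$.

For $r>0$ we have $F(r)=V(r\theta,0)$. Since only even $n$ occur,
\[
 F(-r)=\widetilde V(r\theta,0),\qquad \widetilde V=\sum_me^{\ii\pi\gamma_m}\sum_{n\text{ even}}c_{m,n}H_{m,n}.
\]
For fixed $|x|$ and $s$, the function $\widetilde V$ is obtained from $V$ by the unitary map $\phi_m\mapsto e^{\ii\pi\gamma_m}\phi_m$ of $L^2(\Sigma)$. So $\widetilde V$ also satisfies \eqref{E:growth}. It is harmonic, and the mean value property on balls of fixed radius gives $|F(-r)|\le C\langle r\rangle^{(d+1)/2}$.

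Thus $F(z)/(z+\ii)^{d+1}$ has exponential type in the upper half-plane and is bounded on the real axis. By the Phragm\'en--Lindel\"of principle, its product with $e^{\ii az}$ is bounded in the half-plane for some $a>0$. A bounded holomorphic function $G\not\equiv0$ in the half-plane satisfies
\[
 \int_\R\frac{\log|G(r)|}{1+r^2}\dd r>-\infty
\]
\cite[Ch.~III]{Koo}. Here the integral is $-\infty$, because $|F(r)|\le Ce^{-cr}$ for $r>0$. Hence $F\equiv0$.
\end{proof}

\subsection{The sampling theorem}

We can now prove the main result.

\begin{theorem}\label{t:sampling}
Let $\Omega$ be admissible, let $X$ sample the band $\tau$, and let $0<\sigma<\tau$. For either boundary condition there are $c,C,h_0>0$ such that \eqref{E:MZ} holds for all $h\le h_0$ and $b\in\R^d$. In particular, for the Cartesian grid \eqref{E:MZ} holds for every $\sigma<\pi$.
\end{theorem}
\begin{proof}
The upper bound is Lemma \ref{l:upper}. Suppose that the lower bound fails. Then there are $h_j\to0$, numbers $0<\eta_j\to0$ and nonzero functions $u_j\in E_\sigma$ on rescaled domains $D_j$ with $\|Su_j\|^2\le\eta_j\|u_j\|^2$.

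We first choose a good origin. For $z\in\R^d$ let
\[
 \Phi_j(z)=\int_{D_j}|u_j(x)|^2w(x-z)\dd x+\eta_j^{-1}\sum_{x\in X\cap D_j}|u_j(x)|^2w(x-z)>0 .
\]
Since $w$ is integrable,
\[
 \int_{\R^d}\Phi_j(z)\dd z\le C_0\int_{\R^d}\|u_j\|^2_{L^2(B(z,1)\cap D_j)}\dd z
\]
with $C_0$ depending only on $d$. So the same inequality holds between the integrands at some $z$. After translating and normalizing, we have
\begin{equation}\label{E:normal}
 \|u_j\|_{L^2(B(0,1)\cap D_j)}=1,\qquad\|u_j\|_w^2\le C_0,\qquad\sum_{x\in X\cap D_j}|u_j(x)|^2w(x)\le C_0\eta_j .
\end{equation}
The translate of $X$ depends on $j$. Since $D_j$ meets $B(0,1)$, a subsequence of the $D_j$ converges to $\R^d$ or to a translate of a blow-up. By admissibility the limit is $p+\cC$, with $\cC$ as in Lemma \ref{l:cone}.

Let $V_j$ be the harmonic lift of $u_j$. By \eqref{E:lift}, (F2) and Caccioppoli's inequality, $V_j$ is bounded in $L^\infty$ and $\nabla V_j$ in $L^2$ on every bounded set, uniformly in $j$. Along a subsequence, $V_j$ converges locally uniformly in $(p+\cC)\times\R$ to a harmonic function $V$, which is even in $s$. Extend $V_j$, $V$ and their gradients by zero. Then $V_j\to V$ in $L^2_{\rm loc}(\R^{d+1})$ by dominated convergence, and the gradients converge weakly in $L^2_{\rm loc}$.

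The boundary condition passes to the limit. In the Dirichlet case, the extension of $V$ by zero lies in $H^1_{\rm loc}(\R^{d+1})$, so $V$ has zero trace. In the Neumann case, the identity $\int\nabla V_j\cdot\nabla\zeta=0$ for $\zeta\in C_c^\infty(\R^{d+1})$ is preserved by weak convergence. By \eqref{E:lift} and Fatou's lemma, $V(p+\cdot,\cdot)$ satisfies \eqref{E:growth}. By \eqref{E:normal} and dominated convergence, $u=V(\cdot,0)$ has norm $1$ on $B(0,1)\cap(p+\cC)$.

Now fix a unit vector $\theta\in\cC$. There is $\beta>0$ such that, for each $r>0$, the closed ball of radius $\beta r$ about $p+r\theta$ lies in $p+\cC$. It therefore lies in $D_j$ for large $j$. Apply Lemma \ref{l:interior} to $u_j$ on this ball and let $j\to\infty$ with $r$ fixed. The sum over the samples tends to zero by \eqref{E:normal}, and we obtain
\[
 |u(p+r\theta)|\le C\langle r\rangle^{(d+1)/2}e^{-c\beta r},\qquad r>0 .
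\]
By Lemma \ref{l:cone}, $u$ vanishes on this ray. Since $\theta$ was arbitrary, $u=0$, which is a contradiction.
\end{proof}

For $d\ge2$ the Cartesian grid is not the most economical choice of $X$. Covering a ball by small cubes and using \cite{Mar}, one finds finite unions of shifted lattices that sample the band $\tau$ with density arbitrarily close to $(2\pi)^{-d}|B(0,\tau)|$. Take such a set and $\sigma$ close to $\tau$. Weyl's law then shows that, for any $\delta>0$ and all large $k$, the space $E_k$ is stably sampled by $(1+\delta)\dim E_k$ points of a periodic pattern that does not depend on $\Omega$.

\subsection{Sharpness}

Neither the constant $\pi$ nor the hypothesis on the domain is an artefact of the proof. The first is forced by aliasing. The second excludes surface waves that are trapped by a corrugated boundary and have nodes on the grid.

\begin{theorem}\label{t:sharp}
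Let $X=\Z^d$ and $b=0$.
\begin{enumerate}
\item[(i)] If $\sigma>\pi$, then on every Lipschitz domain $\inf\{\|S_hu\|:u\in E_{\sigma/h},\ \|u\|=1\}\to0$ as $h\to0$.
\item[(ii)] For every $\sigma>0$ there is a Lipschitz domain in $\R^2$ on which, for Neumann conditions, the same infimum tends to zero along $h=4^{-j}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $I_R=[-R,R]^d$. Suppose that the rescaled domains agree with a fixed domain $D_\infty$ on $I_{2R}$, where $R\to\infty$. Suppose also that $\psi\not\equiv0$ solves $-\Delta\psi=\lambda^2\psi$ in $D_\infty$ with the boundary condition, that $0\le\lambda<\sigma$, that $\psi$ vanishes on the grid, and that
\begin{equation}\label{E:shell}
 \|\psi\|_{L^2(I_R\setminus I_{R-\rho})}=o\big(\|\psi\|_{L^2(I_R)}\big)\quad\text{for each fixed }\rho .
\end{equation}
We claim that the infimum then tends to zero.

Take an even $\chi\in C_c^\infty(-\sigma,\sigma)$ with $\chi(\lambda)=1$. Given $\eta>0$, choose an even Schwartz function $f$ with $\sup_t\langle t\rangle^d|f(t)-\chi(t)|\le\eta$ and with $\hat f$ supported in some interval $(-\rho,\rho)$. Let $v$ be $\psi$ cut off to $I_R$. By (F1), $f(\sP)v$ equals $f(\lambda)\psi$ on $I_{R-\rho}$ and vanishes outside $I_{R+\rho}$. In between, it depends only on $v$ outside $I_{R-2\rho}$. By \eqref{E:shell} and Lemma \ref{l:upper}, the function $u=\chi(\sP)v\in E_\sigma$ therefore satisfies
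\[
 \|u\|\ge(1-2\eta-o(1))\|v\|,\qquad\|Su\|\le(C\eta+o(1))\|v\|.
\]
Since $\eta$ is arbitrary, the claim follows.

For (i), centre the cubes at a grid point near a fixed interior point, and take $D_\infty=\R^d$ and $\psi=\sin\pi x_1$.

For (ii), let $D_\infty=\{x_2>-\ell\dist(x_1,\Z)\}$. Consider the Laplacian on the cell $D_\infty\cap\{0<x_1<1\}$, with Dirichlet conditions on the two vertical sides and Neumann conditions on the groove at the bottom. Its essential spectrum is $[\pi^2,\infty)$. The function $\min(x_2,0)$ has Rayleigh quotient $24/\ell^2$. So for large $\ell$ there is a square-integrable eigenfunction with eigenvalue $\lambda^2<\min(\sigma,\pi)^2$. Repeated odd reflection in the lines $x_1\in\Z$ extends it to a Neumann solution $\psi$ on $D_\infty$. This solution vanishes on the grid and satisfies \eqref{E:shell}.

It remains to embed these grooves in a single domain. Put
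\[
 \varphi(x_1)=-\ell\dist(x_1,4^{-j}\Z)\quad\text{for }2^{-j}\le x_1\le2^{1-j},\quad j\ge1,
\]
and $\varphi=0$ elsewhere. Then $\Omega=\{-1<x_1<2,\ \varphi(x_1)<x_2<1\}$ is Lipschitz. Rescaled by $h=4^{-j}$ about $(3\cdot2^{-j-1},0)$, it agrees with $D_\infty$ on $I_{2R}$ for $R=2^{j-2}$.
\end{proof}

\section{Computation of waves from grid values}\label{s:scheme}

We now turn the sampling inequality into a difference scheme. Throughout this section the hypotheses of Theorem \ref{t:sampling} are in force, and $h$ is small.

\subsection{An exact difference operator}\label{ss:exact}

Fix $\sigma<\sigma_1<\tau$. Let $\chi$ be an even function of Gevrey class $2$, with $0\le\chi\le1$, equal to $1$ on $[0,\sigma]$ and supported in $[-\sigma_1,\sigma_1]$. We also write $\chi$ for the operator $\chi(\sP)$. Put
\[
 L=S\chi,\qquad G=L^*L+I-\chi^2 .
\]
Theorem \ref{t:sampling}, applied with $\sigma_1$, gives $L^*L\ge c^2\chi^2$. Hence
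\begin{equation}\label{E:G}
 \min(c^2,1)\le G\le C\quad\text{on }L^2(D).
\end{equation}
This is the only place where the lower bound in \eqref{E:MZ} is needed. Define
\[
 R=\chi G^{-1}L^*,\qquad Q=I-SR=I-LG^{-1}L^* .
\]
The operator $R$ is uniformly bounded and maps grid functions into $E_{\sigma_1}$. The matrix $Q$ is symmetric, and $0\le Q\le I$ because $L^*L\le G$. If $u\in E_\sigma$, then $Gu=L^*Su$, and so
\begin{equation}\label{E:reproduce}
 RSu=u,\qquad QSu=0 .
\end{equation}

Finally, define mass and stiffness matrices and their symmetrized quotient by
\[
 M=R^*R+Q,\qquad K=R^*PR+\sigma_1^2Q,\qquad W=M^{1/2},\qquad A=W^{-1}KW^{-1}.
\]

\begin{lemma}\label{l:exact}
We have $C^{-1}\le W\le C$ and $0\le A\le\sigma_1^2$. For $u\in E_\sigma$,
\[
 \|WSu\|=\|u\|,\qquad AWSu=WSPu .
\]
The eigenvalues of $A$ in $[0,\sigma^2]$ are exactly those of $P$, with the same multiplicities.
\end{lemma}
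\begin{proof}
Every grid function satisfies $v=SRv+Qv$. By Lemma \ref{l:upper} and $Q^2\le Q$,
\[
 \|v\|^2\le C\big(\|Rv\|^2+(Qv,v)\big)=C(Mv,v).
\]
The upper bound on $M$ is clear. Since $Rv\in E_{\sigma_1}$, we also have $0\le K\le\sigma_1^2M$.

For $u\in E_\sigma$, \eqref{E:reproduce} gives $MSu=R^*u$ and $KSu=R^*Pu=MSPu$. The first identity yields $(MSu,Su)=\|u\|^2$, and the second yields $AWSu=WSPu$.

Lastly, let $Wv\ne0$ be orthogonal to $WSE_\sigma$. Then $(u,Rv)=(MSu,v)=0$ for all $u\in E_\sigma$. So $Rv$ contains only eigenfunctions with eigenvalue greater than $\sigma^2$, and $(Kv,v)>\sigma^2(Mv,v)$.
\end{proof}

The operator $R$ is itself a stable approximation scheme. In the original units, \eqref{E:reproduce} and Lemma \ref{l:upper} give
\begin{equation}\label{E:tail}
 \|u-RS_hu\|\le C\,e_h(u),\qquad e_h(u)=\big\|(1+h^2P)^{d/2}(u-\Pi_{\sigma/h}u)\big\| .
\end{equation}
If $e^{a\sP}u\in L^2(\Omega)$ for some $a>0$, then $e_h(u)=\BIGO(e^{-a\sigma/h})$. Thus we have geometric convergence with a bounded condition number, from equispaced data. This does not contradict \cite{PTK}, since the functions concerned satisfy the boundary condition.

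\subsection{Locality and cost}

As defined, $A$ and $W$ are dense and involve the whole domain. We now show that they can be replaced by sparse matrices built from local information.

A \emph{formula of range $r$} is a finite linear combination of products of identities and of factors $f(\sP)$, $Sf(\sP)$ and $(Sf(\sP))^*$. Here each $f$ is a real even Schwartz function with $\operatorname{supp}\hat f\subset[-r_f,r_f]$, and the numbers $r_f$ in any one product sum to at most $r$. A formula can be evaluated on any domain and point set.

A uniformly bounded family of operators $Y$, indexed by $h$ and $b$, has \emph{order $p$} if the following holds. For each $\epsilon\in(0,\frac12)$ there is a single formula, of range at most $C\log^p(1/\epsilon)$, whose value is within $\epsilon$ of $Y$ in operator norm for all $b$ and all small $h$.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item[(i)] If $f$ is real, even, compactly supported and of Gevrey class $2$, then $f(\sP)$ and $Sf(\sP)$ have order $2$.
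\item[(ii)] Sums, products and adjoints of families of order $p$ have order $p$.
\item[(iii)] Let $Y$ be self-adjoint of order $p$, with spectrum in a fixed compact interval. If $g$ is real analytic on that interval, then $g(Y)$ has order $p+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $\hat f$ and each of its derivatives decay like $e^{-c\sqrt{|t|}}$. Cutting off $\hat f$ smoothly to $[-r,r]$ gives a function $f_r$ with $\sup_\lambda\langle\lambda\rangle^d|f-f_r|\le Ce^{-c\sqrt r}$. Now use Lemma \ref{l:upper}. Part (ii) is immediate.

For (iii), let $q_m$ be the Chebyshev truncation of $g$ of degree $m$. Its error on the interval is at most $Ce^{-cm}$, and its monomial coefficients are at most $C^m$. Hence
\[
 \|q_m(Y)-q_m(Y')\|\le C_1^m\|Y-Y'\|\quad\text{if }\|Y-Y'\|\le1 .
\]
Take $m$ proportional to $\log(1/\epsilon)$, and let $Y'$ be a formula within $\frac12\epsilon C_1^{-m}$ of $Y$. Then $q_m(Y')$ is a formula of range at most $C\log^{p+1}(1/\epsilon)$.
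\end{proof}

The families $L$, $G$ and $\chi P\chi$ have order $2$. By \eqref{E:G}, $G^{-1}$ has order $3$, and hence so do $M$ and $K$. By Lemma \ref{l:exact}, $W^{\pm1}$ and $A$ have order $4$, and analytic functions of $A$ have order $5$. Averaging a formula with its adjoint makes it symmetric.

By (F1), a matrix given by a formula of range $r\ge1$ couples only points at distance at most $r$. Its row at $x$ depends only on the domain and the points within $B(x,3r)$. If $X=\Z^d$ and this ball lies in $D$, the row is the one obtained by evaluating the formula on $\R^d$, which is a fixed convolution stencil. Returning to the original units, we have proved the following.

\begin{theorem}\label{t:scheme}
Under the hypotheses of Theorem \ref{t:sampling}, and for all small $h$, there are real symmetric matrices $A$ and $W$ on $X_h$ with these properties.
\begin{enumerate}
\item[(i)] $C^{-1}\le W\le C$ and $0\le A\le(\tau/h)^2$.
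\item[(ii)] $\|WS_hu\|=\|u\|$ and $AWS_hu=WS_hPu$ for all $u\in E_{\sigma/h}$. The spectra of $A$ and $P$ coincide in $[0,(\sigma/h)^2]$, with multiplicities.
\item[(iii)] Let $Y$ be $W$, $W^{-1}$ or $g(h^2A)$, where $g$ is a fixed real analytic function on $[0,\tau^2]$. For each $\epsilon\in(0,\frac12)$ there is a symmetric matrix $Y_\epsilon$ with $\|Y-Y_\epsilon\|\le\epsilon$ and stencil radius $rh$, where $r\le C\log^5(1/\epsilon)$. Its row at $x$ is determined by $\Omega$ and $X_h$ within $B(x,3rh)$.
\item[(iv)] For the Cartesian grid, all rows of $Y_\epsilon$ at distance more than $3rh$ from $\partial\Omega$ are translates of one stencil.
\end{enumerate}
\end{theorem}

In case (iv) the interior rows can be applied by FFT on a bounding box. There are $\BIGO(rN^{1-1/d})$ other rows, each with $\BIGO(r^d)$ entries. So if $\epsilon$ is any fixed power of $h$, multiplication by $Y_\epsilon$ takes $\BIGO(N\log N)$ operations.

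Multiplying out a formula shows that $Y_\epsilon$ is a polynomial in matrices whose entries are values of the kernels of operators $f(\sP)$ at nearby grid points. For a polygon and small $h$, each patch is part of a plane, a half-plane or a wedge. In a wedge of angle $\alpha$ with Dirichlet conditions, the kernel in polar coordinates is
\[
 \frac2\alpha\sum_{m\ge1}\sin\nu_m\theta\,\sin\nu_m\theta'\int_0^\infty f(\lambda)J_{\nu_m}(\lambda\varrho)J_{\nu_m}(\lambda\varrho')\,\lambda\dd\lambda,\qquad\nu_m=\frac{m\pi}\alpha,
\]
and there is a similar formula with cosines for Neumann conditions \cite{CT}. For polygons, then, the weights can be found without solving a PDE.

\subsection{Time stepping}

Consider the wave equation $u_{tt}+Pu=0$ with $u(0)=u_0$ and, for brevity, $u_t(0)=0$. Let $\Theta=\cos(h\sqrt A)$, which is an entire function of $h^2A$. Let $\Theta_\epsilon$ be its approximation from Theorem \ref{t:scheme}, divided by $1+\epsilon$. Then $\|\Theta_\epsilon\|\le1$ and $\|\Theta-\Theta_\epsilon\|\le2\epsilon$. The scheme is
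\begin{equation}\label{E:scheme}
 y^0=W_\epsilon S_hu_0,\qquad y^1=\Theta_\epsilon y^0,\qquad y^{n+1}=2\Theta_\epsilon y^n-y^{n-1},
\end{equation}
with output $v^n=(W^{-1})_\epsilon\,y^n$. It requires no linear solves.

\begin{theorem}\label{t:wave}
The scheme \eqref{E:scheme} satisfies $\|y^n\|\le\|y^0\|$ for all $n$, and
\begin{equation}\label{E:error}
 \|v^n-S_hu(nh)\|\le C\,e_h(u_0)+C(n+1)^2\epsilon\,\|S_hu_0\|,
\end{equation}
where $e_h$ is defined in \eqref{E:tail} and $C$ is independent of $n$, $h$, $b$ and $\epsilon$. Moreover, suppose that $u_0=a\,e^{\ii\varphi/h}$, where $a\in C_c^\infty(\Omega)$, $\varphi$ is smooth and real, and $|\nabla\varphi|<\sigma$ on the support of $a$. Then $e_h(u_0)=\BIGO(h^m)$ for every $m$.
\end{theorem}
\begin{proof}
Let $T_n$ and $U_n$ be the Chebyshev polynomials of the first and second kinds. We have $y^n=T_n(\Theta_\epsilon)y^0$, which gives stability. Subtracting the recurrences for $T_n(\Theta_\epsilon)$ and $T_n(\Theta)$, and using $\|U_j(\Theta_\epsilon)\|\le j+1$, we find
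\[
 \|T_n(\Theta_\epsilon)-T_n(\Theta)\|\le\Big(n+2\sum_{j=1}^{n-1}(n-j)\Big)\|\Theta_\epsilon-\Theta\|\le2n^2\epsilon .
\]
Hence $v^n$ differs from $W^{-1}\cos(nh\sqrt A)WS_hu_0$ by at most the second term in \eqref{E:error}.

Now split $u_0=\Pi_{\sigma/h}u_0+u_0'$. By Theorem \ref{t:scheme}(ii), the operator $W^{-1}\cos(nh\sqrt A)W$ advances the samples of the first part exactly. By Lemma \ref{l:upper}, both $S_hu_0'$ and $S_h\cos(nh\sP)u_0'$ have norm at most $Ce_h(u_0)$. This proves \eqref{E:error}.

For the last claim, take an even $\chi_0\in C_c^\infty(-\sigma,\sigma)$ equal to $1$ on a neighbourhood of $[0,\max_{\operatorname{supp}a}|\nabla\varphi|]$. The function $v=(1-h^2\Delta)^du_0$ has the form $a_he^{\ii\varphi/h}$, with $a_h$ bounded in $C_c^\infty(\Omega)$, and
\[
 e_h(u_0)\le\|v-\chi_0(h\sP)v\| .
\]
The support of $v$ is at a fixed distance from $\partial\Omega$. By (F1) and the rapid decay of $\hat\chi_0$, replacing $\chi_0(h\sP)$ by the Fourier multiplier $\chi_0(h|\xi|)$ therefore costs $\BIGO(h^m)$. Repeated integration by parts shows that $\|(1-\chi_0(h|\xi|))\hat v\|=\BIGO(h^m)$.
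\end{proof}

To interpret this, take the Cartesian grid, any $m$, and $\epsilon=h^{3m+2}$. Start with a wave packet as in the theorem, sampled at more than two points per wavelength. Then the scheme has error $\BIGO(h^m)$ at all times up to $h^{-m}$, at a cost of $\BIGO(N\log N)$ per step. The wave may in the meantime graze the boundary and be diffracted by edges and corners any number of times.

\section{Conclusions and challenges}\label{s:conclusions}

For waves that satisfy a Dirichlet or Neumann condition, a uniform grid has the same resolution constant on a smooth or polyhedral domain as in free space. Two points per wavelength is the threshold for stable recovery. Above it, one can also have an explicit and stable scheme of arbitrary order, with a time step equal to the spacing and FFT cost per step.

Several questions remain. Our proof does not say how the constant $c$ in \eqref{E:MZ} degenerates as $\sigma\to\pi$ or as a corner becomes sharp. The stencil radius $\log^5(1/\epsilon)$ has not been optimized. Both matter for an implementation, and we have not tested the scheme numerically. We have also not treated variable coefficients, inhomogeneous boundary data or absorbing conditions.

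Finally, the counterexample in Theorem \ref{t:sharp}(ii) relies on a trapped surface wave and is specific to Neumann conditions. We do not know whether, for Dirichlet conditions, any rate above two points per wavelength suffices on every Lipschitz domain.

\begin{thebibliography}{99}\small
\bibitem{AH} B.~Adcock and D.~Huybrechs. On the resolution power of Fourier extensions for oscillatory functions. \emph{J. Comput. Appl. Math.} 260, 2014. arXiv:1105.3426.
\bibitem{AHM} B.~Adcock, D.~Huybrechs and J.~Mart\'in-Vaquero. On the numerical stability of Fourier extensions. \emph{Found. Comput. Math.} 14, 2014.
\bibitem{AR} B.~Adcock and J.~Ruan. Parameter selection and numerical approximation properties of Fourier extensions from fixed data. \emph{J. Comput. Phys.} 273, 2014.
\bibitem{AS} B.~Adcock and A.~Shadrin. Fast and stable approximation of analytic functions from equispaced samples via polynomial frames. \emph{Constr. Approx.} 57, 2023.
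\bibitem{AB} N.~Albin and O.~P. Bruno. A spectral FC solver for the compressible Navier--Stokes equations in general domains I. \emph{J. Comput. Phys.} 230, 2011.
\bibitem{AGH} B.~Alpert, L.~Greengard and T.~Hagstrom. An integral evolution formula for the wave equation. \emph{J. Comput. Phys.} 162, 2000.
\bibitem{AP} D.~Appel\"o and N.~A. Petersson. A fourth-order accurate embedded boundary method for the wave equation. \emph{SIAM J. Sci. Comput.} 34, 2012.
\bibitem{Beu} A.~Beurling. \emph{Collected Works, Vol.~2: Harmonic Analysis}. Birkh\"auser, 1989.
\bibitem{BL} O.~P. Bruno and M.~Lyon. High-order unconditionally stable FC-AD solvers for general smooth domains I. \emph{J. Comput. Phys.} 229, 2010.
\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17, 1982.
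\bibitem{CT} J.~Cheeger and M.~Taylor. On the diffraction of waves by conical singularities I. \emph{Comm. Pure Appl. Math.} 35, 1982.
\bibitem{DMS} S.~Demko, W.~F. Moss and P.~W. Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 1984.
\bibitem{FM} F.~Filbir and H.~N. Mhaskar. Marcinkiewicz--Zygmund measures on manifolds. \emph{J. Complexity} 27, 2011.
\bibitem{GMS} J.~Galkowski, M.~Meliani and E.~A. Spence. The $hp$-FEM does not suffer from the pollution effect for piecewise-smooth Helmholtz problems with Gevrey regularity at boundaries. arXiv:2607.16073, 2026.
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.
\bibitem{GK} K.~Gr\"ochenig and A.~Klotz. Necessary density conditions for sampling and interpolation in spectral subspaces of elliptic differential operators. \emph{Anal. PDE} 17, 2024.
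\bibitem{HZ} W.~Huang and H.~Zhang. Sharp rates for optimal recovery of bandlimited functions from localized oversampling. arXiv:2611.11461, 2026.
\bibitem{JL} D.~Jerison and G.~Lebeau. Nodal sets of sums of eigenfunctions. In \emph{Harmonic Analysis and Partial Differential Equations}, Univ. Chicago Press, 1999.
\bibitem{Koo} P.~Koosis. \emph{The Logarithmic Integral I}. Cambridge Univ. Press, 1988.
\bibitem{KP} H.-O. Kreiss and N.~A. Petersson. A second order accurate embedded boundary method for the wave equation with Dirichlet data. \emph{SIAM J. Sci. Comput.} 27, 2006.
\bibitem{Lan} H.~J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.} 117, 1967.
\bibitem{MP} A.~M{\aa}lqvist and D.~Peterseim. Localization of elliptic multiscale problems. \emph{Math. Comp.} 83, 2014.
\bibitem{Mar} J.~Marzo. Riesz basis of exponentials for a union of cubes in $\R^d$. arXiv:math/0601288, 2006.
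\bibitem{MS} J.~M. Melenk and S.~Sauter. Wavenumber explicit convergence analysis for Galerkin discretizations of the Helmholtz equation. \emph{SIAM J. Numer. Anal.} 49, 2011.
\bibitem{OP} J.~Ortega-Cerd\`a and B.~Pridhnani. Beurling--Landau's density on compact manifolds. \emph{J. Funct. Anal.} 263, 2012.
\bibitem{Pes} I.~Pesenson. A sampling theorem on homogeneous manifolds. \emph{Trans. Amer. Math. Soc.} 352, 2000.
\bibitem{PTK} R.~B. Platte, L.~N. Trefethen and A.~B.~J. Kuijlaars. Impossibility of fast stable approximation of analytic functions from equispaced samples. \emph{SIAM Rev.} 53, 2011.
\bibitem{Sik} A.~Sikora. Riesz transform, Gaussian bounds and the method of wave equation. \emph{Math. Z.} 247, 2004.
\bibitem{SK} S.~Sticko and G.~Kreiss. Higher order cut finite elements for the wave equation. \emph{J. Sci. Comput.} 80, 2019.
\end{thebibliography}

\end{document}
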